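\documentclass[10pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\bx}{{\boldsymbol x}}
\newcommand{\by}{{\boldsymbol y}}
\newcommand{\bz}{{\boldsymbol z}}
\newcommand{\bw}{{\boldsymbol w}}
\newcommand{\bg}{{\boldsymbol g}}
\newcommand{\bc}{{\boldsymbol c}}
\newcommand{\be}{{\boldsymbol e}}
\newcommand{\bu}{{\boldsymbol u}}
\newcommand{\bP}{{\boldsymbol P}}
\newcommand{\bX}{{\boldsymbol X}}
\newcommand{\bZ}{{\boldsymbol Z}}
\newcommand{\bR}{{\boldsymbol R}}
\newcommand{\bom}{{\boldsymbol\omega}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
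\newtheorem{remark}{Remark}
\allowdisplaybreaks

\title{Super-Resolution of Mixture Models without a Minimum Separation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the recovery of point sources from a sum of signals, each blurred by its own band-limited point spread function. Known guarantees with near-linear sample complexity keep the sources of each signal farther apart than the Rayleigh limit. We remove this assumption. Whenever the point spread functions allow stable separation of $s$ sources on the Nyquist grid, one semidefinite program exactly recovers every mixture of order $s/\log^2M$ sources, where $M$ is the bandwidth. The locations, the amplitudes and the number of signals are arbitrary. Away from the band edges, noise is amplified only by a constant. For random point spread functions, $K$ sources require bandwidth $K\,\mathrm{polylog}$. For a single signal, the same theorem gives compressed sensing off the grid from $O(K\log^4M)$ uniformly random samples, with no separation or incoherence condition. The main tool is a doubly exponential window under which every configuration of point sources is incoherent.
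\end{abstract}

\textbf{Keywords:} super-resolution, mixture models, Hankel matrices, nuclear norm minimization

\section{Introduction}
A sensor often records several trains of point sources at once, each through a different known blur. Following Li and Chi \cite{LC}, we call each train a \emph{modality} and write the recording as
\begin{equation}\label{model}
y(t)=\sum_{i=1}^I\sum_{k=1}^{K_i}a_{ik}\,g_i(t-\tau_{ik})+w(t).
\end{equation}
Here $g_i$ is a band-limited point spread function, $a_{ik}\in\mathbb C$ and $\tau_{ik}\in[0,1)$ are unknown, and $w$ is noise. Some modalities may be empty.

The task is to assign each source to its modality and to locate it, even when sources are closer than the Rayleigh limit. With one modality and no noise, Prony's method does this for any $K$ sources from $2K$ Fourier samples. We show that mixtures admit a comparable guarantee, up to logarithmic factors, and that the separation of the modalities is stable.

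\subsection{Motivating Applications}
\noindent\textbf{Multi-user channel identification:} The modalities are users and the sources are propagation paths. Few users are active, and paths tend to arrive in clusters that the bandwidth does not resolve.

\smallskip
\noindent\textbf{Microscopy and spike sorting:} The modalities are depth layers or neurons \cite{LC}. Their point spread functions are given by nature, so one needs a criterion that applies to any deterministic family.

\smallskip
\noindent\textbf{Spectral estimation with missing data:} If $I=1$ and the spectrum of $g_1$ is the indicator of a set of samples, then \eqref{model} is compressed sensing off the grid \cite{TBSR}.

\subsection{Related Work and Our Contributions}
Li and Chi \cite{LC} treated two modalities with random point spread functions by atomic norm minimization. They assume that the sources of each modality are four Rayleigh lengths apart. For a fixed mixture they need bandwidth $M\gtrsim K\log K\log M$ if the amplitudes have random signs, and $M\gtrsim K^2\log K$ otherwise. They leave open many modalities with few active ones, and deterministic point spread functions. Separation is assumed throughout the theory of atomic norms with complex amplitudes \cite{CF,TBSR,PKP}, and the method can fail without it \cite{DD}.

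The closest approach to ours is the Hankel nuclear norm of Chen and Chi \cite{CC}; see also \cite{CGMW}. Its guarantees involve an incoherence parameter that degrades when sources cluster. No such parameter is needed for dense Gaussian measurements \cite{CQXY}, and \cite{Xu} gives separation-free results for certain sampling regimes. Neither covers \eqref{model}. Fourier interpolation without a frequency gap \cite{CKPS,SSWZ,CCSW} seeks approximations in sublinear time from samples chosen by the algorithm; \cite{SSWZ} uses $\widetilde O(K^4)$ of them. Ostrovskii \cite{Ost} obtained near-optimal denoising without separation for one fully observed modality.

When the sources lie on a grid, near-linear sample complexity follows from restricted isometry estimates \cite{RV,RN,BIK}. Off the grid, one can window the data and discretize. This is never exact, and it leaves an error proportional to $\sum|a_{ik}|$, which for a cluster may greatly exceed the size of the data.

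We prove that the grid results carry over exactly to arbitrary locations, at a cost of $\log^2M$ in the number of sources.
\begin{itemize}
\item Without noise, a convex program recovers all mixtures of at most $K$ sources simultaneously. The only hypothesis is a lower bound on a sparse singular value of the on-grid problem.
\item With bounded noise, the error away from the band edges is proportional to the noise, with a constant that does not depend on the sources. With Gaussian noise, the squared error is $K$ times the noise variance, up to logarithms. Both the on-grid hypothesis and the exclusion of the band edges are necessary in the sense of Proposition~\ref{prop:limits}.
\item The results apply to any number of random point spread functions, to deterministic weakly correlated ones, and to random subsampling. Our bounds have more logarithms than the random-sign bound of \cite{LC}.
\end{itemize}

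The new ingredient is Proposition~\ref{prop:inc}, a uniform bound on the leverage scores of windowed exponential sums. Such scores were studied for Gaussian and Laplace weights in \cite{EMM}. Our proof uses two classical devices, a Cartan-type exceptional set and a product of cosines with prescribed zeros. The passage from Hankel nuclear norms to $\ell_1$ norms of Fourier coefficients is in the spirit of Peller's theorem \cite{Peller}. Lemma~\ref{lem:maurey} is Maurey's argument in the form of Oliveira's transfer principle \cite{Oliveira}.

\subsection{Organization and Notations}
Section~\ref{sec:main} states the results and Section~\ref{sec:ex} applies them. Sections~\ref{sec:p1} and~\ref{sec:p2} prove the noise-free and noisy guarantees, and Section~\ref{sec:conc} concludes.

We write $j=\sqrt{-1}$, $\odot$ for the entrywise product, and $\|\cdot\|_*$, $\|\cdot\|_F$ for the nuclear and Frobenius norms. For a tuple $\bx=(\bx_1,\dots,\bx_I)$ and an index set $B$, we put $\|\bx\|_B^2=\sum_i\sum_{n\in B}|x_{i,n}|^2$, and $\|\bx\|_2$ is this norm over all indices. Multiplication of a tuple by a vector acts on each component. Logarithms are natural. The letters $C$ and $c$ denote positive numerical constants, which may differ between occurrences.

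\section{Problem Formulation and Main Results}\label{sec:main}
\subsection{Observation Model}
Let $M\ge2$, $\Omega_M=\{-2M,\dots,2M\}$ and $m=4M+1$. Put $\bc(\tau)=(e^{-j2\pi n\tau})_{n\in\Omega_M}$. In the Fourier domain, \eqref{model} reads
\[
\by=\cG(\bx^\star)+\bw,\qquad \cG(\bx)=\sum_{i=1}^I\bg_i\odot\bx_i,\qquad \bx_i^\star=\sum_{k=1}^{K_i}a_{ik}\bc(\tau_{ik}).
\]
We scale the data so that $\|\bg_i\|_2^2\le m$ for all $i$. We call $\bx^\star$ a \emph{mixture of order $K$} if $\sum_iK_i\le K$. It is \emph{on the grid} if every $\tau_{ik}$ is a multiple of $1/m$.

The point spread functions enter our results through one quantity. For an integer $1\le s\le m$, let
\[
\alpha_s=\min\left\{\frac{\|\cG(\bx)\|_2}{\|\bx\|_2}:\ \bx\ne0\text{ is a mixture of order $s$ on the grid}\right\}\le1 .
\]
This is the smallest $s$-sparse singular value of the matrix with columns $m^{-1/2}\bg_i\odot\bc(k/m)$.

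\subsection{A Windowed Hankel Program for Demixing}
Fix $\eps\in(0,1/2]$ and define
\begin{equation}\label{window}
L=\frac{\eps M}{2\log M},\qquad V(t)=L^2\,\frac{\cosh(t/L)}{\cosh(M/L)},\qquad d_p=e^{-V(p)}.
\end{equation}
The window $d_p$ is nearly flat for $|p|\le(1-\eps)M$ and then falls doubly exponentially. For $\bz\in\mathbb C^{\Omega_M}$ and a tuple $\bx$, set
\[
\cH(\bz)=\big[d_p\,d_q\,z_{p+q}\big]_{|p|,|q|\le M},\qquad \|\bx\|_\cH=\sum_{i=1}^I\|\cH(\bx_i)\|_* .
\]
Given a noise level $\sigma_w\ge0$, we solve
\begin{equation}\label{prog}
\hat\bx\in\arg\min_\bx\ \|\bx\|_\cH\quad\text{s.t.}\quad\|\by-\cG(\bx)\|_2\le\sigma_w .
\end{equation}
For random noise we use the weights $\omega_n=e^{-2V(n/2)}$ and solve
\begin{equation}\label{lasso}
\hat\bx\in\arg\min_\bx\ \tfrac12\big\|\bom^{3/4}\odot(\by-\cG(\bx))\big\|_2^2+\lambda\|\bx\|_\cH .
\end{equation}
Both are semidefinite programs of size polynomial in $M$ and $I$. Neither uses $K$, $s$ or $\alpha_s$.

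\subsection{Performance Guarantee in the Noise-free Case}
\begin{theorem}[Noise-free Case]\label{thm:exact}
There is a numerical constant $c_0>0$ with the following property. Suppose that, for some $s\le m$,
\begin{equation}\label{cond}
1\le K\le c_0\,\frac{\eps^2\alpha_s^2\,s}{\log^2M}.
\end{equation}
Then every mixture $\bx^\star$ of order $K$ is the unique solution of \eqref{prog} with $\by=\cG(\bx^\star)$ and $\sigma_w=0$.
\end{theorem}

Empty modalities are returned as zero, so the active ones are identified. Prony's method applied to each $\hat\bx_i$ then gives all locations and amplitudes exactly, however close the sources are.

\subsection{Performance Guarantee in the Noisy Case}
Let $\Omega^\circ=\{n\in\Omega_M:|n|\le2(1-\eps)M\}$ be the inner band.

\begin{theorem}[Noisy Case]\label{thm:noisy}
Assume \eqref{cond}.
\begin{enumerate}
\item[(a)] For every mixture $\bx^\star$ of order $K$ and every $\bw$ with $\|\bw\|_2\le\sigma_w$, each solution of \eqref{prog} satisfies
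\[
\|\hat\bx-\bx^\star\|_{\Omega^\circ}\le C\sigma_w/\alpha_s .
\]
\item[(b)] Suppose that $|g_{i,n}|\le1$ and that the $w_n$ are i.i.d.\ $\mathcal{CN}(0,\sigma^2)$ with $\sigma>0$. Let $\eta\in(0,1)$ and $\lambda=C_\lambda\sigma\sqrt{\log(IM/\eta)/L}$, where $C_\lambda$ is a sufficiently large numerical constant. With probability at least $1-\eta$, for every mixture $\bx^\star$ of order $K$, each solution of \eqref{lasso} satisfies
\[
\|\hat\bx-\bx^\star\|_{\Omega^\circ}^2\le\frac{C\sigma^2K\log M\,\log(IM/\eta)}{\eps\,\alpha_s^4}.
\]
\end{enumerate}
\end{theorem}

In the random model of \cite{LC} we will have $\alpha_s\ge1/2$. Part (a) then gives error $C\sigma_w$ on the inner band. The bound in \cite{LC} is $C\sigma_w\sqrt{MK^3\log M}$, on the full band and for separated sources.

\subsection{Localization and Limits}
Locations within a cluster are ill-conditioned even for one modality \cite{Moitra,BGY}. Theorem~\ref{thm:noisy} shows that mixing adds little to this difficulty. On $\Omega^\circ$, the vector $\hat\bx_i$ is an observation of modality $i$ alone, with noise at most $C\sigma_w/\alpha_s$. Any single-modality method can be applied to it, and keeps its worst-case guarantee for that band and noise level.

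The next proposition, proved in Appendix~\ref{app:limits}, explains the roles of $\alpha_s$ and $\Omega^\circ$.

\begin{prop}\label{prop:limits}
Let $\hat\bx(\by)$ be any estimator, and let $\|\bw\|_2\le\sigma_w$ with $\sigma_w>0$.
\begin{enumerate}
\item[(a)] The worst-case error $\|\hat\bx-\bx^\star\|_2$ over mixtures of order $s$ on the grid is at least $\sigma_w/\alpha_s$.
\item[(b)] If $I\ge2$, $K\ge2$ and $|g_{i,n}|=1$, the worst-case error $\|\hat\bx-\bx^\star\|_2$ over mixtures of order $K$ is at least $\sigma_w(1+M^{-1/2})^{K/2-2}/(5\sqrt m)$.
\end{enumerate}
\end{prop}

By (b), no method is stable on the entire band once $K$ is much larger than $\sqrt M\log M$.

\begin{remark}
Stability on a sub-band also suffices as a hypothesis. Suppose some estimator has error at most $A\sigma_w$ on $\Omega_{M'}$ for all on-grid mixtures of order $s$, where $A\ge1$ and $M/2\le M'\le M$. The proof of (a) gives $\|\bx\|_{\Omega_{M'}}\le A\|\cG(\bx)\|_2$ for these mixtures. This is all that Lemma~\ref{lem:maurey} needs for tuples supported on $\Omega_{M'}$. Both theorems then hold for the programs built on $\Omega_{M'}$, with $1/A$ in place of $\alpha_s$. Thus, for fixed $A$, our programs match the best possible on-grid method, up to a factor $\log^2M$ in the order and a small loss of bandwidth.
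\end{remark}

\section{Examples}\label{sec:ex}
We begin with the random model of \cite{LC}, for any number of modalities.

\begin{corollary}[Random phases]\label{cor:random}
Let the $g_{i,n}$ be independent and uniform on the unit circle, and let $\eta\in(0,1)$. If
\[
M\ge C\eps^{-2}K\log^2M\,\big(\log^3M\,\log(IM)+\log(1/\eta)\big),
\]
then, with probability at least $1-\eta$, condition \eqref{cond} holds for some $s$ with $\alpha_s\ge1/2$.
\end{corollary}
The proof is in Appendix~\ref{app:random}. Any method needs $m\ge2K$, so the bound is optimal up to logarithms.

\begin{corollary}[Deterministic, weakly correlated]
Let $I\ge2$, $|g_{i,n}|=1$, and
\[
\mu=\max_{i\ne i',\,k\in\mathbb Z}\ \frac1m\Big|\sum_{n\in\Omega_M}g_{i,n}\bar g_{i',n}e^{j2\pi nk/m}\Big| .
\]
If $1\le K\le c\,\eps^2/(\mu\log^2M)$, then \eqref{cond} holds for some $s$ with $\alpha_s^2\ge1/2$.
\end{corollary}
\begin{proof}
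Gershgorin's theorem gives $\alpha_s^2\ge1-(s-1)\mu$. Take $s=\lceil1/(2\mu)\rceil$. Parseval's identity gives $\mu\ge m^{-1/2}$, so $s\le m$.
\end{proof}
For prime $m$, the $m$ chirps $g_{i,n}=e^{j2\pi in^2/m}$ have $\mu=m^{-1/2}$ by Gauss's sum.

\begin{corollary}[Compressed sensing off the grid]
Let $I=1$ and $\eps=1/2$. Let $S\subset\Omega_M$ be a uniformly random set of prescribed size with $CK\log^4M\le|S|\le m/2$, and put $\bg_1=\sqrt{m/|S|}\,\mathbf 1_S$. With probability at least $1-C/M$, program \eqref{prog} recovers every sum of $K$ complex sinusoids exactly from its samples on $S$, and Theorem~\ref{thm:noisy}(a) holds with $\alpha_s\ge1/2$.
\end{corollary}
\begin{proof}
Burstein, Iosevich and Krause \cite[Theorem 1.6 and Corollary 5.2]{BIK} prove the following. If $Cs\log(2s)\log(2em/s)\le|S|\le m/2$, then the rescaled rows of the discrete Fourier matrix indexed by $S$ have restricted isometry constant of order $s$ at most $1/8$, with probability at least $1-C/m$. Apply this with $s=\lceil16K\log^2M/c_0\rceil$.
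\end{proof}

\begin{remark}
For images, fix all frequency indices but one. Each resulting line of data is a one-dimensional mixture of order $K$. With random phases, Corollary~\ref{cor:random} and a union bound over the lines give exact demixing. To identify the sources, bandwidth of order $K$ per axis is necessary, since they may be collinear.
\end{remark}

\section{Proof of Theorem~\ref{thm:exact}}\label{sec:p1}
We show that every perturbation invisible to $\cG$ increases $\|\cdot\|_\cH$. The proof combines two facts. The column space of $\cH(\bx_i^\star)$ is spread evenly over the rows. Also, the on-grid hypothesis controls each diagonal block of a perturbation.

Write $\alpha=\alpha_s$. Condition \eqref{cond} gives
\begin{equation}\label{kappa}
\kappa:=\frac{\sqrt{KMm/s}}{\alpha L}\le\sqrt{20c_0}.
\end{equation}
In particular $L\ge\sqrt M/\kappa$. For small $c_0$ we therefore have $4\le L\le M/(4\log M)$, $M\ge4$ and $K\le M$. Moreover,
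\begin{equation}\label{flat}
V(t)\le2L^2e^{-\eps M/L}=2L^2/M^2\le1\qquad\text{for }|t|\le(1-\eps)M .
\end{equation}

\subsection{An Optimality Condition}
Let $\bP_i$ be the orthogonal projector onto the span of the vectors $(d_pe^{-j2\pi p\tau_{ik}})_{|p|\le M}$, $1\le k\le K_i$. It is zero if $K_i=0$. For a tuple $\be$, put
\[
\Pi(\be)=\sum_i\|\bP_i\cH(\be_i)\|_* .
\]
The following is the usual decomposition argument for nuclear norms \cite{RFP}.

\begin{prop}\label{prop:cone}
For every $\be$, we have $\|\bx^\star+\be\|_\cH\ge\|\bx^\star\|_\cH+\|\be\|_\cH-4\Pi(\be)$.
\end{prop}
\begin{proof}
Fix $i$, and let $\bP=\bP_i$, $\bX=\cH(\bx_i^\star)$ and $\bZ=\cH(\be_i)$. Then $\bX=\bP\bX\bP^T$ and $\bZ=\bZ^T$. The matrix $\bZ'=\bZ-\bP^\perp\bZ(\bP^\perp)^T=\bP\bZ+\bP^\perp\bZ\bP^T$ has $\|\bZ'\|_*\le2\|\bP\bZ\|_*$. The matrices $\bX$ and $\bZ-\bZ'$ have orthogonal row spaces and orthogonal column spaces. Hence
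\[
\|\bX+\bZ\|_*\ge\|\bX\|_*+\|\bZ-\bZ'\|_*-\|\bZ'\|_*\ge\|\bX\|_*+\|\bZ\|_*-2\|\bZ'\|_* .
\]
Sum over $i$.
\end{proof}

\subsection{Incoherence without Separation}
Without a window, $K$ merging sources span the polynomials of degree below $K$, and these can concentrate in the first or last row. The window prevents this for every configuration.

\begin{prop}\label{prop:inc}
For all $i$ and all $|p|\le M$, we have $(\bP_i)_{pp}\le CK_i\log M/L$.
\end{prop}

We use the following decay estimate, proved in Appendix~\ref{app:window}.
\begin{lemma}\label{lem:window}
Let $D(\zeta)=\sum_{|p|\le M}d_pe^{jp\zeta}$. If $|\mathrm{Im}\,\zeta|\le1/M$ and $r$ is the distance from $\mathrm{Re}\,\zeta$ to $2\pi\mathbb Z$, then $|D(\zeta)|\le CMe^{-Lr}$.
\end{lemma}

Assume $N:=K_i\ge1$. A vector in the range of $\bP_i$ has entries $u_p=d_p\sum_{k=1}^Nb_ke^{jp\theta_k}$, where $\theta_k=-2\pi\tau_{ik}$. Let $\hat u(\theta)=\sum_{|p|\le M}u_pe^{-jp\theta}$. We show that $\hat u$ is negligible outside a small set, in three steps:
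\begin{itemize}
\item \textbf{Step 1:} remove the frequencies $\theta$ near which the $\theta_k$ are dense;
\item \textbf{Step 2:} for any other $\theta$, construct a short filter that annihilates the sources;
\item \textbf{Step 3:} use the filter to bound $\hat u(\theta)$ by a contour integral.
\end{itemize}

\subsubsection{Proof of Step 1}
Let $\rho=L/(100\log M)$. Let $E$ be the set of $\theta\in\mathbb R/2\pi\mathbb Z$ such that, for some $r>0$, more than $\rho r$ of the $\theta_k$ lie within distance $r$ of $\theta$. This set is open. By the Vitali covering lemma, it is covered by the fivefold dilates of a disjoint family of such arcs. Therefore
\begin{equation}\label{measE}
|E|\le10N/\rho .
\end{equation}
Fix $\theta\notin E$. Let $\lambda_k\in(-\pi,\pi]$ represent $\theta_k-\theta$, and relabel so that $|\lambda_k|$ is nondecreasing. Then
\begin{equation}\label{sparse}
|\lambda_k|\ge k/\rho\qquad(1\le k\le N).
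\end{equation}
Put $f(p)=\sum_kb_ke^{jp\lambda_k}$. Then $|u_p|=d_p|f(p)|$ and $\hat u(\theta)=\sum_kb_kD(\lambda_k)$.

\subsubsection{Proof of Step 2}
Let $h_k=\lfloor\pi/|\lambda_k|\rfloor$. Then $1\le h_k\le\pi\rho/k$ and $h_k|\lambda_k|\in(\pi/2,\pi]$, so $\gamma_k=-\cos(h_k\lambda_k)$ lies in $[0,1]$. Define
\[
F(\zeta)=\prod_{k=1}^N\frac{\cos(h_k\zeta)+\gamma_k}{1+\gamma_k}=\sum_{|p|\le T}F_pe^{jp\zeta},\qquad T=\sum_kh_k\le\pi\rho(1+\log N)\le L .
\]
The coefficients $F_p$ are nonnegative and sum to one, and $F(\lambda_k)=0$ for every $k$.

Let $r_1=1/(8\rho)$, so that $r_1\ge1/M$. Let $\Gamma$ be the positively oriented boundary of the rectangle
\[
r_1\le\mathrm{Re}\,\zeta\le2\pi-r_1,\qquad|\mathrm{Im}\,\zeta|\le1/M .
\]
By \eqref{sparse}, its interior contains exactly one representative of each $\lambda_k$ modulo $2\pi$. For $\zeta\in\Gamma$, let $r\ge r_1$ be as in Lemma~\ref{lem:window}. We claim that
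\begin{equation}\label{lowerF}
|F(\zeta)|\ge e^{-Lr/3}\qquad(\zeta\in\Gamma).
\end{equation}
By periodicity we may assume $|\mathrm{Re}\,\zeta|=r$, so that $|\zeta|\le2r$. Put $A=\pi\rho|\zeta|$, so that $h_k|\zeta|\le A/k$. We distinguish two kinds of factors.

If $h_k|\zeta|\le1$, then $|1-\cos(h_k\zeta)|\le0.55|h_k\zeta|^2$. The $k$th factor thus has modulus at least $1-0.55|h_k\zeta|^2\ge\exp(-|h_k\zeta|^2)$. Since $\sum_{k\ge1}\min(1,A^2/k^2)\le2A$, the product of these factors has modulus at least $e^{-2A}$.

There are at most $A$ factors with $h_k|\zeta|>1$. On the vertical sides there are none, because there $A\le\pi/4$. On the horizontal sides, the inequality $|\sin\xi|\ge|\mathrm{Im}\,\xi|$ gives
\[
|\cos(h_k\zeta)+\gamma_k|=2\Big|\sin\frac{h_k(\zeta+\lambda_k)}2\Big|\,\Big|\sin\frac{h_k(\zeta-\lambda_k)}2\Big|\ge\frac1{2M^2}.
\]
Each of these factors therefore has modulus at least $1/(4M^2)$. Altogether,
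\[
\log\frac1{|F(\zeta)|}\le A\big(2+\log(4M^2)\big)\le10\pi\rho r\log M\le Lr/3,
\]
which is \eqref{lowerF}.

\subsubsection{Proof of Step 3}
Let $X(\zeta)=\sum_kb_k/(1-e^{j(\lambda_k-\zeta)})$. The $k$th term has residue $b_k/j$ at $\lambda_k$, so
\begin{equation}\label{contour}
\hat u(\theta)=\frac1{2\pi}\oint_\Gamma D(\zeta)X(\zeta)\,d\zeta .
\end{equation}
The coefficients $b_k$ may be huge, so we bound $X$ by values of $f$ instead. Write $z=e^{j\zeta}$. Since $F(\lambda_k)=0$, summing geometric series gives
\begin{align*}
F(\zeta)X(\zeta)&=\sum_kb_k\frac{F(\zeta)-F(\lambda_k)}{1-e^{j(\lambda_k-\zeta)}}\\
&=\sum_{p=1}^TF_p\sum_{q=0}^{p-1}z^{p-q}f(q)-\sum_{p=-T}^{-1}F_p\sum_{q=p}^{-1}z^{p-q}f(q).
\end{align*}
On $\Gamma$ we have $|z^{p-q}|\le e^{T/M}\le e$. For $|q|\le T\le M/2$, \eqref{flat} gives $|f(q)|\le e\|\bu\|_2$. Hence $|FX|\le e^2M\|\bu\|_2$ on $\Gamma$.

Combining this with \eqref{lowerF} and Lemma~\ref{lem:window} yields $|DX|\le CM^2e^{-2Lr/3}\|\bu\|_2$ on $\Gamma$. Since $Lr\ge Lr_1=12.5\log M$, formula \eqref{contour} gives
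\[
|\hat u(\theta)|\le CM^{-6}\|\bu\|_2\qquad(\theta\notin E).
\]
By Fourier inversion, the Cauchy--Schwarz inequality on $E$, and Parseval's identity,
\[
|u_p|\le\frac1{2\pi}\int_0^{2\pi}|\hat u(\theta)|\,d\theta\le\Big(\sqrt{|E|/(2\pi)}+CM^{-6}\Big)\|\bu\|_2 .
\]
Now $(\bP_i)_{pp}$ is the maximum of $|u_p|^2/\|\bu\|_2^2$ over the range of $\bP_i$. So \eqref{measE} proves Proposition~\ref{prop:inc}. \qed

\subsection{From the Grid to Hankel Blocks}
The vectors $\bc(k/m)$, $0\le k<m$, form an orthogonal basis. For a tuple with $\bu_i=\sum_k\beta_{ik}\bc(k/m)$, put $\|\bu\|_{\rm grid}=\sum_{i,k}|\beta_{ik}|$.

\begin{lemma}\label{lem:maurey}
Every tuple $\bu$ satisfies $\alpha\|\bu\|_2\le\|\cG(\bu)\|_2+\sqrt{m/s}\,\|\bu\|_{\rm grid}$.
\end{lemma}
\begin{proof}
Let $S=\|\bu\|_{\rm grid}>0$. Choose $(i,k)$ with probability $|\beta_{ik}|/S$, and place one source of amplitude $S\beta_{ik}/|\beta_{ik}|$ at $k/m$ in modality $i$. Let $\tilde\bu$ be the average of $s$ independent copies. It is a mixture of order $s$ on the grid, and $\E\tilde\bu=\bu$. Since $\|\bg_i\|_2^2\le m$,
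\[
\alpha^2\|\bu\|_2^2\le\alpha^2\,\E\|\tilde\bu\|_2^2\le\E\|\cG(\tilde\bu)\|_2^2\le\|\cG(\bu)\|_2^2+S^2m/s .\qedhere
\]
\end{proof}

We apply this lemma locally, at a scale set by the curvature of $V$. For $n\in\Omega_M$, let
\[
v_n=V(n/2),\qquad\ell_n=\frac{L}{\sqrt{\max(v_n,1)}}\in[1,L].
\]
If $p=n/2+\delta$ and $q=n/2-\delta$, the addition formula for $\cosh$ gives
\begin{equation}\label{anti}
d_pd_q=\omega_n\exp\big(-2v_n(\cosh(\delta/L)-1)\big)\le\omega_n\exp(-v_n\delta^2/L^2).
\end{equation}
Partition $\Omega_M$ from left to right into intervals $B$, called \emph{blocks}. A block with left endpoint $n_B$ has $\lceil\ell_B\rceil$ elements, where $\ell_B=\ell_{n_B}$; the last block may have fewer. Define
\[
\tilde B=\{n\in\Omega_M:|n-n_B|\le4\ell_B\},\qquad B^+=\{p\in\mathbb Z:2p\in\tilde B\},\qquad\psi^B_n=\sum_{p,q\in B^+,\ p+q=n}d_pd_q .
\]
The next lemma is proved in Appendix~\ref{app:blocks}. Call a block \emph{outer} if $v_n>1$ for all its elements, and \emph{inner} otherwise.

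\begin{lemma}\label{lem:blocks}
\begin{enumerate}
\item[(i)] If $n\in\tilde B$, then $e^{-1}\le\ell_n/\ell_B\le e$. Each index lies in at most $C$ of the sets $\tilde B$, and in at most $C$ of the sets $B^+$.
\item[(ii)] $\psi^B$ vanishes outside $\tilde B$, and $\psi_n^B\le5\ell_B\omega_n$. For $n\in B$, we have $\psi^B_n\ge c\,\ell_B\omega_n$.
\item[(iii)] $\sum_{B\text{ outer}}\ell_B^2\max_{n\in\tilde B}\omega_n^{1/2}\le CL^2$.
\end{enumerate}
\end{lemma}

\begin{prop}\label{prop:local}
For a tuple $\be$, let $\nu_B=\|\boldsymbol\psi^B\odot\be\|_{\rm grid}$. Then $\sum_B\nu_B\le C\|\be\|_\cH$, and for each block,
\begin{equation}\label{local}
\|\bom\odot\be\|_B\le\frac C\alpha\Big(\|\bom\odot\cG(\be)\|_{\tilde B}+\sqrt{\frac ms}\,\frac{\nu_B}{\ell_B}\Big).
\end{equation}
\end{prop}
\begin{proof}
We have $\cG(\boldsymbol\psi^B\odot\be)=\boldsymbol\psi^B\odot\cG(\be)$. So \eqref{local} follows from Lemma~\ref{lem:maurey} and Lemma~\ref{lem:blocks}(ii).

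For the sum, take a singular value decomposition $\cH(\be_i)=\sum_ls_l\,\boldsymbol a_l\boldsymbol b_l^T$ with unit vectors $\boldsymbol a_l,\boldsymbol b_l$. Summing the antidiagonals of the submatrix indexed by $B^+\times B^+$ gives
\[
\boldsymbol\psi^B\odot\be_i=\sum_ls_l\,(\mathbf 1_{B^+}\odot\boldsymbol a_l)*(\mathbf 1_{B^+}\odot\boldsymbol b_l).
\]
If $\boldsymbol a,\boldsymbol b$ are supported in $[-M,M]$, the coefficient of $\bc(k/m)$ in $\boldsymbol a*\boldsymbol b$ is
\[
\frac1m\Big(\sum_pa_pe^{j2\pi pk/m}\Big)\Big(\sum_qb_qe^{j2\pi qk/m}\Big).
\]
By Cauchy--Schwarz and Parseval, the moduli of these coefficients sum to at most $\|\boldsymbol a\|_2\|\boldsymbol b\|_2$. Finally, $\sum_B\|\boldsymbol a_l\|_{B^+}\|\boldsymbol b_l\|_{B^+}\le C$ by Cauchy--Schwarz and Lemma~\ref{lem:blocks}(i). Sum over $l$ and $i$.
\end{proof}

\subsection{Bounding the Projected Error}
Define
\[
R(\be)=\|\bom^{3/4}\odot\cG(\be)\|_2,\qquad\cE(\be)=R(\be)+\sqrt{\frac ms}\,\frac{\|\be\|_\cH}L .
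\]
\begin{prop}\label{prop:key}
Every tuple $\be$ satisfies $\|\be\|_{\Omega^\circ}\le C\cE(\be)/\alpha$ and $\Pi(\be)\le C\sqrt{KM}\,\cE(\be)/\alpha$.
\end{prop}
\begin{proof}
\emph{Inner blocks.} Let $J$ be their union. They have $\ell_B\ge L/e$. Square \eqref{local} and sum over them. Bounded overlap, the bound $\omega_n\le1$, and $\sum_B\nu_B^2\le(\sum_B\nu_B)^2$ give
\begin{equation}\label{inner}
\|\bom\odot\be\|_J\le C\cE(\be)/\alpha .
\end{equation}
By \eqref{flat}, we have $\Omega^\circ\subset J$ and $\omega_n\ge e^{-2}$ on $\Omega^\circ$. This proves the first claim.

The projector $\bP_i$ has rank at most $K_i$. An antidiagonal has at most $2M+1$ entries, and $d_pd_q\le\omega_{p+q}$. Hence
\[
\|\bP_i\cH(\mathbf 1_J\odot\be_i)\|_*\le\sqrt{K_i}\,\|\cH(\mathbf 1_J\odot\be_i)\|_F\le\sqrt{K_i(2M+1)}\,\|\bom\odot\be_i\|_J .
\]
Cauchy--Schwarz over $i$ and \eqref{inner} give $\Pi(\mathbf 1_J\odot\be)\le C\sqrt{KM}\,\cE(\be)/\alpha$.

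\emph{Outer blocks.} For an outer block $B$, let $\bR$ be the diagonal matrix with entries $1+|p-n_B/2|/\ell_B$. Proposition~\ref{prop:inc} gives
\[
\|\bP_i\bR^{-1}\|_F^2=\sum_p(\bP_i)_{pp}R_{pp}^{-2}\le C\ell_BK_i\log M/L .
\]
For $n\in B$ and $p=n/2+\delta$, we have $R_{pp}\le2+|\delta|/\ell_B$. Also $v_n/L^2=\ell_n^{-2}\ge(e\ell_B)^{-2}$. So \eqref{anti} gives
\[
\|\bR\,\cH(\mathbf 1_B\odot\be_i)\|_F^2\le C\ell_B\|\bom\odot\be_i\|_B^2 .
\]
Use $\|\bP_i\bZ\|_*\le\|\bP_i\bR^{-1}\|_F\|\bR\bZ\|_F$, then Cauchy--Schwarz over $i$, then \eqref{local}:
\begin{align*}
\Pi(\mathbf 1_B\odot\be)&\le C\sqrt{\frac{K\log M}L}\;\ell_B\|\bom\odot\be\|_B\\
&\le\frac C\alpha\sqrt{\frac{K\log M}L}\Big(\ell_B\|\bom\odot\cG(\be)\|_{\tilde B}+\sqrt{\frac ms}\,\nu_B\Big).
\end{align*}
Write $\omega_n=\omega_n^{1/4}\omega_n^{3/4}$. Cauchy--Schwarz and Lemma~\ref{lem:blocks}(i),(iii) give
\[
\sum_{B\text{ outer}}\ell_B\|\bom\odot\cG(\be)\|_{\tilde B}\le CL\,R(\be).
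\]
The outer blocks therefore contribute at most $C\sqrt{KL\log M}\,\cE(\be)/\alpha$. Since $L\log M\le M$, the triangle inequality for $\Pi$ completes the proof.
\end{proof}

\subsection{Finishing the Proof}
By Proposition~\ref{prop:key} and \eqref{kappa},
\[
\Pi(\be)\le C\sqrt{KM}\,R(\be)/\alpha+C\kappa\|\be\|_\cH .
\]
Choose $c_0$ so that $C\kappa\le1/8$. Proposition~\ref{prop:cone} then gives, for every mixture $\bx^\star$ of order $K$ and every $\be$,
\begin{equation}\label{sharp}
\|\bx^\star+\be\|_\cH-\|\bx^\star\|_\cH\ge\tfrac12\|\be\|_\cH-C\sqrt{KM}\,R(\be)/\alpha .
\end{equation}
If $\cG(\be)=0$ and $\be\ne0$, the right side is positive, because all $d_p$ are positive. This proves Theorem~\ref{thm:exact}. \qed

\section{Proof of Theorem~\ref{thm:noisy}}\label{sec:p2}
Let $\be=\hat\bx-\bx^\star$ and $R=R(\be)$. In both parts we will show that
\begin{equation}\label{conebound}
\|\be\|_\cH\le C\sqrt{KM}\,R/\alpha .
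\end{equation}
By \eqref{kappa} this implies $\cE(\be)\le CR$. Proposition~\ref{prop:key} then gives
\begin{equation}\label{final}
\|\be\|_{\Omega^\circ}\le CR/\alpha .
\end{equation}

\emph{Part (a).} The tuple $\bx^\star$ is feasible, so the left side of \eqref{sharp} is at most zero. This gives \eqref{conebound}. Since $R\le\|\cG(\be)\|_2\le2\sigma_w$, the claim follows from \eqref{final}.

\emph{Part (b).} Comparing the objective \eqref{lasso} at $\hat\bx$ and at $\bx^\star$ gives
\begin{equation}\label{basic}
\tfrac12R^2+\lambda\big(\|\bx^\star+\be\|_\cH-\|\bx^\star\|_\cH\big)\le\Big|\sum_n\omega_n^{3/2}\bar w_n\,\cG(\be)_n\Big| .
\end{equation}
For each modality $i$, block $B$ and $0\le k<m$, let
\[
\xi_{iBk}=\sum_{n\in B}\frac{\omega_n^{3/2}\,\bar w_n\,g_{i,n}}{\psi_n^B}\,e^{-j2\pi nk/m}.
\]
Split the sum in \eqref{basic} into blocks, and expand each $\boldsymbol\psi^B\odot\be_i$ in the basis $\bc(k/m)$. By Proposition~\ref{prop:local}, the right side of \eqref{basic} is at most $C\max|\xi_{iBk}|\,\|\be\|_\cH$.

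Each $\xi_{iBk}$ is a centered complex Gaussian. We have $|B|\le2\ell_B$ and $\omega_n/\ell_n\le1/L$, so by Lemma~\ref{lem:blocks} its variance is at most $C\sigma^2\sum_{n\in B}\omega_n/\ell_B^2\le C\sigma^2/L$. There are at most $Im^2$ of these variables. Thus, with probability at least $1-\eta$,
\[
\max|\xi_{iBk}|\le C\sigma\sqrt{\log(IM/\eta)/L}.
\]
This event does not depend on $\bx^\star$. On it, for large $C_\lambda$, the right side of \eqref{basic} is at most $\lambda\|\be\|_\cH/4$. Inserting \eqref{sharp} gives
\[
\tfrac12R^2+\tfrac14\lambda\|\be\|_\cH\le C\lambda\sqrt{KM}\,R/\alpha .
\]
This yields both \eqref{conebound} and $R\le C\lambda\sqrt{KM}/\alpha$. By \eqref{final}, $\|\be\|^2_{\Omega^\circ}\le C\lambda^2KM/\alpha^4$. Since $M/L=2\log M/\eps$, this is the claim. \qed

\section{Conclusions}\label{sec:conc}
Up to a factor $\log^2M$ in the number of sources, separating arbitrary point sources is no harder than separating sources on the Nyquist grid. A single convex program achieves this for every family of point spread functions. Any future on-grid guarantee for such a family therefore gives a separation-free guarantee as well.

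Several questions remain. We do not know whether the factor $\log^2M$ can be removed. In higher dimensions, the line-by-line argument does not give a number of random samples that is nearly linear in $K$. We have also not optimized the constants or tested the window numerically.

\begin{thebibliography}{99}\small
\bibitem{LC} Y. Li and Y. Chi, Stable separation and super-resolution of mixture models, arXiv:1506.07347.
\bibitem{TBSR} G. Tang, B. Bhaskar, P. Shah and B. Recht, Compressed sensing off the grid, \emph{IEEE Trans. Inf. Theory} 59 (2013).
\bibitem{CF} E. Cand\`es and C. Fernandez-Granda, Towards a mathematical theory of super-resolution, \emph{Comm. Pure Appl. Math.} 67 (2014).
\bibitem{PKP} C. Poon, N. Keriven and G. Peyr\'e, The geometry of off-the-grid compressed sensing, \emph{Found. Comput. Math.} 23 (2023).
\bibitem{DD} M. Ferreira Da Costa and W. Dai, A tight converse to the spectral resolution limit via convex programming, arXiv:1801.04761.
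\bibitem{CC} Y. Chen and Y. Chi, Robust spectral compressed sensing via structured matrix completion, \emph{IEEE Trans. Inf. Theory} 60 (2014).
\bibitem{CGMW} J. Chen, W. Gao, S. Mao and K. Wei, Vectorized Hankel lift: a convex approach for blind super-resolution of point sources, \emph{IEEE Trans. Inf. Theory} 68 (2022).
\bibitem{CQXY} J.-F. Cai, X. Qu, W. Xu and G.-B. Ye, Robust recovery of complex exponential signals from random Gaussian projections via low rank Hankel matrix reconstruction, \emph{Appl. Comput. Harmon. Anal.} 41 (2016).
\bibitem{Xu} W. Xu, J. Yi, S. Dasgupta, J.-F. Cai, M. Jacob and M. Cho, Separation-free super-resolution from compressed measurements is possible: an orthonormal atomic norm minimization approach, \emph{ISIT}, 2018.
\bibitem{CKPS} X. Chen, D. Kane, E. Price and Z. Song, Fourier-sparse interpolation without a frequency gap, \emph{FOCS}, 2016.
\bibitem{SSWZ} Z. Song, B. Sun, O. Weinstein and R. Zhang, Quartic samples suffice for Fourier interpolation, \emph{FOCS}, 2023.
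\bibitem{CCSW} D. Cai, X. Chen, X. Shao and Y. Wang, Improved algorithms for learning Fourier-sparse signals, arXiv:2608.06385.
\bibitem{Ost} D. Ostrovskii, Near-optimal and tractable estimation under shift-invariance, preprint, 2024.
\bibitem{RV} M. Rudelson and R. Vershynin, On sparse reconstruction from Fourier and Gaussian measurements, \emph{Comm. Pure Appl. Math.} 61 (2008).
\bibitem{RN} J. Romberg and R. Neelamani, Sparse channel separation using random probes, arXiv:1002.4222.
\bibitem{BIK} W. Burstein, A. Iosevich and B. Krause, Fourier ratio and restricted isometry via entropic descent, arXiv:2609.22568.
\bibitem{EMM} T. Erd\'elyi, C. Musco and C. Musco, Fourier sparse leverage scores and approximate kernel learning, \emph{NeurIPS}, 2020.
\bibitem{Peller} V. Peller, \emph{Hankel Operators and Their Applications}, Springer, 2003.
\bibitem{Oliveira} R. Oliveira, The lower tail of random quadratic forms with applications to ordinary least squares, \emph{Probab. Theory Related Fields} 166 (2016).
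\bibitem{Moitra} A. Moitra, Super-resolution, extremal functions and the condition number of Vandermonde matrices, \emph{STOC}, 2015.
\bibitem{BGY} D. Batenkov, G. Goldman and Y. Yomdin, Super-resolution of near-colliding point sources, \emph{Inf. Inference} 10 (2021).
\bibitem{RFP} B. Recht, M. Fazel and P. Parrilo, Guaranteed minimum-rank solutions of linear matrix equations via nuclear norm minimization, \emph{SIAM Rev.} 52 (2010).
\bibitem{FR} S. Foucart and H. Rauhut, \emph{A Mathematical Introduction to Compressive Sensing}, Birkh\"auser, 2013.
\bibitem{KR} T. Klein and E. Rio, Concentration around the mean for maxima of empirical processes, \emph{Ann. Probab.} 33 (2005).
\end{thebibliography}

\appendix
\section{Useful Lemmas}
These two results are used only for Corollary~\ref{cor:random}.

\begin{lemma}[\cite{RV}; {\cite[Lemma 12.36]{FR}}]\label{lem:RV}
Let $\phi_1,\dots,\phi_m\in\mathbb C^N$ have entries of modulus at most one, let $s\le m$, and let $\epsilon_n$ be independent random signs. With suprema over $s$-sparse unit vectors $\beta$,
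\[
\E\sup_\beta\Big|\sum_n\epsilon_n|\phi_n^T\beta|^2\Big|\le C\sqrt s\,\log(4s)\sqrt{\log(8N)\log(9m)}\;\sup_\beta\Big(\sum_n|\phi_n^T\beta|^2\Big)^{1/2}.
\]
\end{lemma}

\begin{lemma}[{\cite[Theorem 1.1]{KR}}]\label{lem:KR}
Let $Y_n$ be independent. Let $Z=\sup_f\sum_nf_n(Y_n)$, over a countable family with $|f_n|\le1$ and $\E f_n(Y_n)=0$. Put $v=2\E Z+\sup_f\sum_n\E f_n(Y_n)^2$. Then $\mathbb P\{Z\ge\E Z+t\}\le\exp(-t^2/(2v+3t))$ for $t>0$.
\end{lemma}

\section{Proof of Lemma~\ref{lem:window}}\label{app:window}
The function $V$ is entire. For real $t$ and $|u|\le L$, we have $\mathrm{Re}\,V(t+ju)=V(t)\cos(u/L)\ge V(t)/2$. Since $V$ is convex and $V'(M)=L\tanh(M/L)\ge L/2$,
\begin{equation}\label{tail}
V(t)\ge L^2+\tfrac L2(|t|-M)\qquad(|t|\ge M).
\end{equation}
Hence $\int_{\mathbb R}e^{-V(t)/2+|t|/M}\,dt\le CM$. Shifting the line of integration by $jL\,\mathrm{sign}(\mathrm{Re}\,\zeta)$ gives
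\[
\Big|\int_{\mathbb R}e^{-V(t)+jt\zeta}\,dt\Big|\le CMe^{-L|\mathrm{Re}\,\zeta|}\qquad(|\mathrm{Im}\,\zeta|\le1/M).
\]
By Poisson summation, $|\sum_{p\in\mathbb Z}e^{-V(p)+jp\zeta}|\le CMe^{-Lr}$. By \eqref{tail}, the terms with $|p|>M$ contribute at most $Ce^{-L^2}$. This is at most $Ce^{-Lr}$, because $r\le\pi\le L$. \qed

\section{Proof of Lemma~\ref{lem:blocks}}\label{app:blocks}
Since $|V'|\le V/L$, we have
\begin{equation}\label{slow}
v_n/v_{n'}\le e^{|n-n'|/(2L)},\qquad\ell_n/\ell_{n'}\le e^{|n-n'|/(4L)} .
\end{equation}

(i) The first claim follows from \eqref{slow} and $\ell_B\le L$. Fix $n$. The blocks with $n\in\tilde B$ have left endpoints within $4e\ell_n$ of $n$, and these endpoints are at least $\ell_n/e$ apart. So there are at most $8e^2+1$ such blocks. Taking $n=2p$ gives the claim for $B^+$.

(ii) The support statement is immediate. The upper bound follows from \eqref{anti} and $|B^+|\le5\ell_B$.

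Let $n\in B$, so that $0\le n-n_B<\ell_B$. Consider integers $p=n/2+\delta$ and $q=n/2-\delta$ with
\[
|\delta|\le\min(\ell_B,\ M-|n|/2).
\]
They belong to $B^+$. Since $|\delta|\le L$,
\[
2v_n(\cosh(\delta/L)-1)\le1.1\,v_n\delta^2/L^2\le1.1\,\ell_B^2/\ell_n^2\le1.1e^2 .
\]
So $d_pd_q\ge c\,\omega_n$ by \eqref{anti}. If $M-|n|/2\ge\ell_B$, there are at least $\ell_B$ such pairs. Otherwise there is at least one, and $n$ is within $2L$ of $\pm2M$. As $\ell_{\pm2M}=1$, \eqref{slow} then gives $\ell_B\le C$. In both cases $\psi_n^B\ge c\,\ell_B\omega_n$.

(iii) For $n\in\tilde B$, \eqref{slow} gives $\omega_n^{1/2}=e^{-v_n}\le1/v_n\le e^2/v_{n_B}$. Every block has $\ell_B\le e|B|$; for the last block this holds because $\ell_{2M}=1$. Using $\ell_B\le L$ and \eqref{slow} again, the sum in (iii) is at most
\[
CL\sum_{n:\,v_n>1}\frac1{v_n}.
\]
For $|n'|\ge|n|$ we have $v_{n'}\ge\frac12v_ne^{(|n'|-|n|)/(2L)}$. Comparison with a geometric series bounds the last sum by $CL$. \qed

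\section{Proof of Corollary~\ref{cor:random}}\label{app:random}
Take $s=\lceil4K\log^2M/(c_0\eps^2)\rceil$. The hypothesis gives $s\le m$, so it suffices to prove $\alpha_s\ge1/2$. The vectors $\phi_n=(g_{i,n}e^{-j2\pi nk/m})_{i,k}\in\mathbb C^{Im}$ are independent and have unimodular entries. If $\bx_i=\sum_k\beta_{ik}\bc(k/m)$, then $\cG(\bx)_n=\phi_n^T\beta$ and
\[
\sum_n\E|\phi_n^T\beta|^2=\|\bx\|_2^2=m\|\beta\|_2^2 .
\]
Let $Z=\sup_\beta\big|\sum_n|\phi_n^T\beta|^2-m\big|$, over $s$-sparse unit vectors. Symmetrization, Lemma~\ref{lem:RV} and Jensen's inequality give
\[
\E Z\le C\sqrt{s\log^3M\,\log(IM)}\,\sqrt{m+\E Z}.
\]
Under the hypothesis this forces $\E Z\le m/4$.

Next, $|\phi_n^T\beta|^2\le s$ and $\sum_n\E|\phi_n^T\beta|^4\le sm$. Apply Lemma~\ref{lem:KR} to $Z/s$, using a countable dense set of $\beta$ and $t=m/(2s)$. We obtain
\[
\mathbb P\{Z\ge3m/4\}\le e^{-m/(18s)}\le\eta .
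\]
Outside this event, $\alpha_s^2\ge1/4$. \qed

\section{Proof of Proposition~\ref{prop:limits}}\label{app:limits}
If a mixture $\bx$ has $\|\cG(\bx)\|_2\le\sigma_w$, then $\by=0$ is a possible observation of both $\bx$ and $-\bx$. Every estimator has error at least $\|\bx\|_2$ on one of them. Applying this to a multiple of a minimizer in the definition of $\alpha_s$ proves (a).

For (b), let $l=\lfloor K/2\rfloor-1$, let $T_l$ be the Chebyshev polynomial, and put
\[
z_n=T_l\Big(\frac{2n+1}{4M-1}\Big)\Big/\,T_l\Big(\frac{4M+1}{4M-1}\Big).
\]
Then $z_{2M}=1$. The inequality $T_l(1+u)\ge\frac12(1+\sqrt{2u})^l$ gives $|z_n|\le2(1+M^{-1/2})^{-l}$ for all other $n\in\Omega_M$. Set $\bx_1=g_{2,2M}\bz$ and $\bx_2=-g_{1,2M}\bz$, and leave the other modalities empty. The two contributions cancel at $n=2M$. Therefore
\[
\|\bx\|_2\ge\sqrt2,\qquad\|\cG(\bx)\|_2\le4\sqrt m\,(1+M^{-1/2})^{-l}.
\]
For $0\le k\le l$, the sequence $n^k$ is the limit as $\tau\to0$ of $\big((e^{-j2\pi n\tau}-1)/(-j2\pi\tau)\big)^k$, which has its sources among $0,\tau,\dots,l\tau$. So $\bx$ is a limit of mixtures of order $2(l+1)\le K$. Rescaling a sufficiently close one and using $l\ge K/2-2$ proves (b). \qed

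\end{document}
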